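\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{Note}{\bf Note}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Rigidity of compact rank one symmetric spaces]{An elementary proof of the rigidity of compact rank one symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Connell, Islam, Nguyen and Spatzier proved that a metric with sectional curvature $0\le\kappa\le1$ on a simply connected compact rank one symmetric space is standard as soon as it is standard off a proper closed convex set. We derive their theorem from textbook comparison geometry, using neither spherical rank rigidity nor any case of the Blaschke conjecture. The main step is a maximum principle for a function of one variable. We also answer their question whether the lower curvature bound can be dropped in dimension at least three: it can.
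\end{abstract}

\maketitle

\section{Introduction}

It is hard to alter a symmetric metric on a convex set without violating its curvature bounds. Results of this kind begin with Gromov \cite{BGS} in nonpositive curvature and higher rank, and were developed by Schroeder and Strake \cite{SS} and by Schroeder and Ziller \cite{SZ}. For compact spaces of rank one, Schroeder and Ziller treated the sharp lower curvature bound. The sharp upper bound was treated by Connell, Islam, Nguyen and Spatzier, and our purpose is to give a simpler proof of their main result \cite[Theorem 1.1]{CINS}.

As in their paper, we call a set \emph{s-convex} if it contains all minimizing geodesics between any two of its points.

\begin{theorem}\label{thm:main}
Let $(X,g_0)$ be a compact, connected, simply connected symmetric space of rank one, scaled to have maximal curvature $1$, and let $D\subsetneq X$ be closed and s-convex. Let $g_1$ be a smooth metric on $X$ which equals $g_0$ on $X\setminus D$ and has sectional curvature $0\le\kappa\le1$. Then there is an isometry $(X,g_0)\to(X,g_1)$ which is the identity on $X\setminus D$.
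\end{theorem}

The proof in \cite{CINS} shows that $g_1$ is CAT(1), builds totally geodesic $2$-spheres by filling triangles, and passes to limits of these spheres to find one along every geodesic. It then invokes the spherical rank rigidity theorem of Shankar, Spatzier and Wilking \cite{SSW}. As noted in \cite{CINS}, one can instead invoke the case of the Blaschke conjecture due to Rovenskii and Toponogov \cite{RT} or, for smooth strictly convex $D$, the boundary rigidity theorem of \cite{SUV}. The first two routes rest on the Berger--Kazdan inequality and on the topological computation of the volume of a Blaschke manifold. The third rests on microlocal analysis.

We use none of these results, and we construct no totally geodesic surfaces for $g_1$. Once the injectivity radius is known to be at least $\pi$, a single application of Rauch's theorem shows that the two metrics have the same geodesics off $D$. This gives $\vol(g_1)\le\vol(g_0)$ at once. The opposite inequality comes from the observation that an averaged logarithmic Jacobian $u$ satisfies
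\[
u''\le -e^{-2u},
\]
with equality for $g_0$. The equality case determines $g_1$ in polar coordinates, and the isometry is the composition of one exponential map with the inverse of the other. Spheres and projective spaces are handled together.

The proof of Theorem \ref{thm:main} is complete at the end of Section \ref{sec:main}. In Section \ref{sec:higher}, a continuity argument gives the following answer to a question from the introduction of \cite{CINS}.

\begin{theorem}\label{thm:higher}
If $\dim X\ge3$, then Theorem \ref{thm:main} holds with $0\le\kappa\le1$ replaced by $\kappa\le1$.
\end{theorem}

This fails for surfaces \cite[Theorem 1.3]{CINS}. For spheres it already follows from the work of Panov and Petrunin \cite[Section 1]{PP}, so the new cases are the projective spaces.

\begin{Note}
Several of our ideas are borrowed. Propositions \ref{prop:diam} and \ref{prop:inj} follow the outline of \cite[Propositions 2.8 and 4.2]{CINS}. There we use Frankel's second variation argument \cite{Frankel} in place of the convexity theory of Cheeger and Gromoll, together with a lifting argument of Klingenberg's type. Spherical triangles avoiding $D$ are used in \cite{SZ,CINS}, and we apply Rauch's theorem to them as in the proof of Buyalo's lemma in \cite{PP}.

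Splitting the Jacobi equation and then comparing volumes is the strategy of \cite[Theorem 26]{RT}, which goes back to Berger and Kazdan \cite[Appendices D and E]{Besse}. Our differential inequality replaces their integral inequality, and we exploit it as in Ahlfors' proof of the Schwarz lemma \cite{Ahlfors}. Liouville averages of the mean curvature of geodesic spheres appear in \cite{Kwong}. Two recent preprints prove related results without curvature bounds, by longer arguments. The Blaschke conjecture is treated in \cite{OpenAI} by a logarithmic form of Kazdan's inequality, and \cite[Theorem C]{Li} contains the spherical case of Theorem \ref{thm:inj}.
\end{Note}

\section{Preliminaries}

\subsection{Notation and standard facts}

Let $X$, $g_0$ and $D$ be as in Theorem \ref{thm:main}, and put $n=\dim X$ and $U=X\setminus D$. A metric that equals $g_0$ on $U$ agrees with $g_0$ to infinite order at each point of $\overline U=X\setminus D^\circ$. We may therefore assume that the interior $D^\circ$ is nonempty.

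Geodesics have unit speed. We write $\exp^i$, $S_iX$ and $\phi^i_t$ for the exponential map, unit tangent bundle and geodesic flow of $g_i$, and $B_p$ for the open ball of radius $\pi$ in $T_pX$. We use the following description of $(X,g_0)$; see \cite[Chapter 3]{Besse}.

\begin{itemize}
\item[(S1)] The injectivity radius and the diameter equal $\pi$. All geodesics are simple closed curves of length $2\pi$.
\item[(S2)] Along any geodesic $c$, the normal bundle is the sum of two parallel subbundles, of fixed ranks $k\ge1$ and $m\ge0$, on which $R(\cdot,c')c'$ equals $1$ and $\frac14$ respectively.
\item[(S3)] Every geodesic lies in a \emph{line}, that is, a totally geodesic unit sphere of dimension $k+1$. If $X$ is a sphere, it is its own only line. Otherwise $X$ is a projective space, the lines are the projective lines, and the points at distance $\pi$ from a given point form a hyperplane. In both cases, each line contains a point at distance $\pi$ from any given point.
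\end{itemize}

We also use three facts about closed manifolds with $\kappa\le1$; see \cite[Chapters 1 and 5]{CE} for the first two.

\begin{itemize}
\item[(C1)] (Rauch) The map $\exp_p$ is a local diffeomorphism on $B_p$. It does not decrease lengths of tangent vectors if $B_p$ carries the \emph{round metric} $dt^2+\sin^2t\,d\theta^2$ of the punctured unit sphere.
\item[(C2)] (Klingenberg) If the injectivity radius $\rho$ is less than $\pi$, then there is a closed geodesic of length $2\rho$.
\item[(C3)] If a normal Jacobi field $J\not\equiv0$ vanishes at times $s<t\le s+\pi$, then $t=s+\pi$ and $J''=-J$ on $[s,t]$.
\end{itemize}
For (C3), integration by parts and $\kappa\le1$ give $\int_s^t|J'|^2\le\int_s^t|J|^2$, and one applies Wirtinger's inequality with its equality case.

\subsection{The convex set}

\begin{lemma}\label{lem:interior}
If $x\in D^\circ$ and $y\in D$ are at $g_0$-distance less than $\pi$, then the minimizing segment $[x,y)$ lies in $D^\circ$.
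\end{lemma}

\begin{proof}
For $0<t\le1$, the map $\exp^0_y(w)\mapsto\exp^0_y(tw)$, $w\in B_y$, is open and takes points of $D$ to points of $D$.
\end{proof}

The next lemma will be applied to both metrics.

\begin{lemma}\label{lem:frankel}
Let $g$ be a metric of nonnegative curvature which equals $g_0$ on $U$. Then no closed $g$-geodesic lies in $D^\circ$.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ is one. Let $\sigma\colon[0,l]\to X$ be a shortest $g$-geodesic from $\gamma$ to $\overline U$, running from $\gamma(0)$ to a point $z$. Extend $\gamma'(0)$ to a parallel field $e$ along $\sigma$; it is normal to $\sigma$. Let $\eta$ be the $g_0$-geodesic with $\eta'(0)=e(l)$. The metrics agree to infinite order at $z$, so at that point $\eta$ has zero $g$-acceleration and $g$ has positive curvature.

Vary $\sigma$, with variation field $e$, through curves from $\gamma(s)$ to $\eta(s)$. Their lengths satisfy
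\[
L'(0)=0,\qquad L''(0)=-\int_0^l\kappa(\sigma',e)\,dt<0 .
\]
For small $s>0$, both $\eta(s)$ and $\eta(-s)$ are thus closer than $l$ to $\gamma$, and so lie in $D^\circ$. By Lemma \ref{lem:interior} so does $z=\eta(0)$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:diam}
The $g_0$-diameter of $D$ is less than $\pi$. Hence a closed $g_0$-geodesic either misses $D$ or meets it in a single closed arc, possibly a point, of length less than $\pi$.
\end{proposition}

\begin{proof}
Two points of $D$ at distance $\pi$ would be antipodal in a line, and this line would lie in $D$ by s-convexity. Take $p\in D^\circ$ and a point $q$ of the line at distance $\pi$ from $p$. A closed geodesic through $p$ and $q$ consists of two minimizing segments, so it lies in $D$. Applying Lemma \ref{lem:interior} repeatedly, starting at $p$, we find that it lies in $D^\circ$. This contradicts Lemma \ref{lem:frankel} for $g=g_0$. The second assertion follows by s-convexity.
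\end{proof}

\section{Rigidity of metrics with large injectivity radius}\label{sec:inj}

The following theorem needs no lower curvature bound. We assume its hypotheses throughout this section.

\begin{theorem}\label{thm:inj}
Let $g_1$ be a metric on $X$ which equals $g_0$ on $U$, has curvature $\kappa\le1$, and has injectivity radius at least $\pi$. Then the identity of $U$ extends to an isometry $(X,g_0)\to(X,g_1)$.
\end{theorem}

We first compare geodesics. Say that a $g_1$-geodesic $\gamma$ \emph{matches} a $g_0$-geodesic $c$, both defined on $\mathbb R$, if $\gamma(t)=c(t)$ whenever $c(t)\in U$. Since every $c$ meets $U$, it has at most one match, and a match has period $2\pi$.

\begin{lemma}\label{lem:match}
Every $g_0$-geodesic has a match. In particular, $\exp^1_p(w)=\exp^0_p(w)$ whenever $p$ and $\exp_p^0(w)$ lie in $U$.
\end{lemma}

\begin{proof}
We may assume that the geodesic $c$ meets $D$. By Proposition \ref{prop:diam}, we can parametrize it so that $c([\pi,2\pi])\subset U$. Put $p=c(0)$ and $q=c(\pi)$, and let $\gamma$ be the $g_1$-geodesic with $\gamma'(0)=c'(0)$. It suffices to show that $\gamma(b)=c(b)$ for an interval of times $b<\pi$ with $c([b,2\pi])\subset U$. For then $\gamma=c$ on the component of $c^{-1}(U)$ containing $[\pi,2\pi]$, so $\gamma$ has period $2\pi$ and matches $c$.

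Choose a great $2$-sphere $\Sigma\supset c$ in the line containing $c$, and consider its circle of meridians from $p$ to $q$. The set $D\cap\Sigma$ is compact, is connected by s-convexity, and misses $p$ and $q$. So the meridians that meet $D$ form a closed connected set. No two of them are opposite, by Proposition \ref{prop:diam}. Hence there are two meridians in $U$ bounding a lune of angle less than $\pi$ whose interior contains $c((0,\pi))$.

Let $\beta$ be the minimizing segment joining the points of these two meridians at distance $\eps$ from $q$. For small $\eps$ it lies in $U\setminus\{q\}$ and is shorter than $2\eps$. Write $\beta=\exp^0_p\circ\beta_0$ with $\beta_0$ a curve in $B_p$. We claim that
\begin{equation}\label{eq:lift}
\beta=\exp^1_p\circ\beta_1\quad\text{for a curve $\beta_1$ in $B_p$ with the same endpoints as $\beta_0$.}
\end{equation}
Indeed, the triangle with vertex $p$ and opposite side $\beta$ lies in $U$ and has perimeter less than $2\pi$. So it lies in the open $g_1$-ball of radius $\pi$ about $p$, onto which $\exp^1_p$ maps $B_p$ diffeomorphically. The endpoints agree because the two meridians are geodesics of both metrics.

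In the round metric on $B_p$, the curve $\beta_0$ is a unit speed great circle arc of length less than $\pi$, while $\beta_1$ has speed at most $1$ by (C1). Therefore $\beta_1=\beta_0$. At the point $c(b)$ where $\beta$ crosses $c$, this says that $\gamma(b)=c(b)$. As $\eps$ varies, $b$ fills an interval.
\end{proof}

\begin{corollary}\label{cor:volume}
Every $g_1$-geodesic matches a $g_0$-geodesic, and so has period $2\pi$. Moreover, $\vol(g_1)\le\vol(g_0)$.
\end{corollary}

\begin{proof}
Define $F\colon S_0X\to S_1X$ by $F(c'(0))=\gamma'(0)$, where $\gamma$ matches $c$. If $c(t)\in U$, then $F=\phi^1_{-t}\circ\phi^0_t$ near $c'(0)$. So $F$ is a local diffeomorphism which locally preserves Liouville measure. Its image is open and compact, and $S_1X$ is connected. Thus $F$ is onto, and both assertions follow.
\end{proof}

We turn to the Jacobi fields of $g_1$. For $v\in S_1X$, let $\gamma_v$ be the geodesic with initial vector $v$. Let $V_v$ be the space of initial values of parallel normal fields $e$ along $\gamma_v$ that satisfy $R(e,\gamma_v')\gamma_v'=e$ at all times. Let $H_v$ be the orthogonal complement of $V_v$ in $v^\perp$. Along each geodesic, $V$ and $H$ are parallel and invariant under the symmetric operator $R(\cdot,\gamma_v')\gamma_v'$, so the Jacobi equation splits.

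For $w\in H_v$, let $J$ be the Jacobi field with $J(0)=0$ and $J'(0)=w$, and put $A_v(t)w=J(t)$. By parallel translation we regard $A_v(t)$ as an endomorphism of $H_v$.

\begin{lemma}\label{lem:split}
The spaces $V_v$ and $H_v$ form smooth bundles of ranks $k$ and $m$, which over $U$ are the eigenspaces in \textup{(S2)}. The map $A_v(t)$ is invertible for $0<t<2\pi$.
\end{lemma}

\begin{proof}
All geodesics have period $2\pi$, and hence so do all normal Jacobi fields. Suppose that such a field $J\not\equiv0$ vanishes at $0$ and at some $t_0\in(0,2\pi)$. Applying (C3) to the shorter of $[0,t_0]$ and $[t_0,2\pi]$ gives $t_0=\pi$. So $J$ vanishes on $\pi\mathbb Z$, and $J''=-J$ everywhere by (C3). This means that $J(t)=\sin t\cdot e(t)$ with $e$ parallel and $e(0)\in V_v$. Conversely, every field of this form is a Jacobi field vanishing at $0$ and $\pi$. Hence $A_v(t)$ is invertible for $0<t<2\pi$, and
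\[
V_v=\ker\, (d\exp^1_p)_{\pi v},\qquad p=\gamma_v(0).
\]

The dimension of $V$ is constant along each geodesic. To compute it we may therefore assume, by Corollary \ref{cor:volume} and Proposition \ref{prop:diam}, that $p$ and $\exp^0_p(\pi v)$ lie in $U$. Then $\exp^1_p=\exp^0_p$ near $\pi v$, so $\dim V_v=k$ by (S2). Being a kernel of constant rank, $V$ is smooth, and so is $H$. Over $U$, the space $V_v$ lies in the $1$-eigenspace of (S2) and has the same dimension.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
We have $|A_v(t)w|=2\sin(t/2)\,|w|$ for all $v\in S_1X$, $w\in H_v$ and $0<t<\pi$.
\end{lemma}

\begin{proof}
We may assume that $m>0$. Let $\mu$ be the Liouville probability measure on $S_1X$. For $0<t<2\pi$ put
\[
u(t)=\frac1m\int\log\det A_v(t)\,d\mu(v),\qquad u_0(t)=\log\bigl(2\sin(t/2)\bigr).
\]
Both functions are smooth, and $u_0''=-e^{-2u_0}$.

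\smallskip
\emph{The differential inequality.} Fix $v$, and let $A(s,t)$ be the matrix of $A_{\phi^1_sv}(t-s)$ in a parallel orthonormal frame of $H$ along $\gamma_v$. Put $Y=\partial_sA$, and let a prime denote $\partial_t$. As functions of $t$, both $A$ and $Y$ solve the Jacobi equation. At $t=s$ we have $A=0$, $A'=I$ and $A''=0$. Differentiating the first two of these identities along the diagonal gives $Y=-I$ and $Y'=0$ there. Since Wronskians are constant,
\[
A^TA'=(A')^TA,\qquad A^TY'-(A')^TY=I .
\]
Thus $A^T(Y'-A'A^{-1}Y)=I$ for $0<t-s<2\pi$, and
\[
\partial_t\partial_s\log\det A=\partial_t\tr(A^{-1}Y)=\tr\bigl(A^{-1}(Y'-A'A^{-1}Y)\bigr)=\tr\bigl((A^TA)^{-1}\bigr).
\]
Now integrate over $v$. As the flow preserves $\mu$, the integral of $\log\det A(s,t)$ is $m\,u(t-s)$. The arithmetic--geometric mean inequality and Jensen's inequality then give
\begin{equation}\label{eq:ode}
-u''=\frac1m\int\tr\bigl((A_v^TA_v)^{-1}\bigr)\,d\mu\ \ge\ \int(\det A_v)^{-2/m}\,d\mu\ \ge\ e^{-2u}.
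\end{equation}

\smallskip
\emph{The maximum principle.} We have $A_v(t)=tI+O(t^2)$ as $t\to0$, uniformly in $v$, and $|\det A_v(t)|$ has period $2\pi$ because the Jacobi fields do. So $u-u_0$ tends to $0$ at both ends of $(0,2\pi)$. If it were negative somewhere, it would attain a negative minimum, and at that point
\[
0\le(u-u_0)''\le e^{-2u_0}-e^{-2u}<0 .
\]
Hence $u\ge u_0$.

\smallskip
\emph{Equality.} Polar coordinates about any point of $(X,g_1)$ are injective for $0<t<\pi$, with volume density $\sin^kt\,\det A_v(t)$. Let $\omega$ be the volume of the unit $(n-1)$-sphere. Averaging over the center and using Jensen's inequality, we get
\begin{align*}
\vol(g_1)&\ge\omega\int_0^\pi\sin^kt\int\det A_v(t)\,d\mu\,dt\\
&\ge\omega\int_0^\pi\sin^kt\;e^{mu(t)}\,dt\ \ge\ \omega\int_0^\pi\sin^kt\;e^{mu_0(t)}\,dt=\vol(g_0),
\end{align*}
where the last step is (S1) and (S2). Corollary \ref{cor:volume} now forces $u=u_0$ on $(0,\pi)$. So both inequalities in \eqref{eq:ode} are equalities there. By the first, $A_v(t)^TA_v(t)$ is a scalar for every $v$. By the second, this scalar is independent of $v$. It therefore equals $e^{2u(t)}=4\sin^2(t/2)$.
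\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inj}]
By Proposition \ref{prop:diam}, we can choose $p\in U$ so close to $D$ that $D$ lies in the open ball $W=\exp^0_p(B_p)$. By (S2) and Lemmas \ref{lem:split} and \ref{lem:key}, the metrics $(\exp_p^0)^*g_0$ and $(\exp^1_p)^*g_1$ on $B_p$ have the same expression in polar coordinates $(t,v)$, namely
\[
dt^2+\sin^2t\;d\theta^2|_{V_v}+4\sin^2(t/2)\;d\theta^2|_{H_v}.
\]
So $\exp^1_p\circ(\exp^0_p)^{-1}\colon(W,g_0)\to(X,g_1)$ is a local isometry. It is the identity on $W\cap U$ by Lemma \ref{lem:match}. Together with the identity of $U$, it defines a local isometry $(X,g_0)\to(X,g_1)$. As $X$ is compact and simply connected, this is an isometry.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In view of Theorem \ref{thm:inj}, only the following remains to be shown.

\begin{proposition}\label{prop:inj}
A metric $g_1$ as in Theorem \ref{thm:main} has injectivity radius $\rho\ge\pi$.
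\end{proposition}

\begin{proof}
Suppose that $\rho<\pi$. By (C2) there is a closed $g_1$-geodesic $\gamma$ of length $2\rho$, and by Lemma \ref{lem:frankel} it passes through a point $z\in\overline U$. Let $c$ be the $g_0$-geodesic tangent to $\gamma$ at $z$. By Lemma \ref{lem:interior} and Proposition \ref{prop:diam}, the part of $c$ in $D^\circ$ is empty or an open arc of length less than $\pi$. So $z$ lies on an embedded arc of $c$ of length $l>\pi$ which is contained in $\overline U$.

Along this arc the two metrics have the same connection and curvature. It is therefore a part of $\gamma$, say $\gamma|_{[0,l]}$, with $l<2\rho$ because it is embedded. By (S2) it carries a parallel unit normal field $e$ with $\kappa(\gamma',e)=1$. The field $\sin(\pi t/l)\,e(t)$ on $[0,l]$ has second variation $\frac l2(\pi^2/l^2-1)<0$. Hence $\gamma|_{[0,2\rho]}$ is a uniform limit of loops at $p=\gamma(0)$ which have uniformly bounded speed and length less than $2\rho$.

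These loops lie in the open ball of radius $\rho$ about $p$. So they lift under $\exp^1_p$ to curves in $\{|w|<\rho\}$ starting at $0$. The lifts have uniformly bounded speed by (C1), since $\rho<\pi$. A subsequence thus converges to a lift of $\gamma$ which starts at $0$ and stays in $\{|w|\le\rho\}$. But $\exp_p^1$ is a local diffeomorphism on $B_p$, so this lift equals $t\gamma'(0)$ for all $t<\pi$. This is impossible for $\rho<t<\pi$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Higher dimensions}\label{sec:higher}

When $n\ge3$ we can reverse the order of the argument: we first match the geodesics by continuity, and then deduce the bound on the injectivity radius.

\begin{proposition}\label{prop:sweep}
Let $n\ge3$, and let $g_1$ be a metric with $\kappa\le1$ which equals $g_0$ on $U$. Then every $g_0$-geodesic has a match.
\end{proposition}

\begin{proof}
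The great $2$-spheres in the lines of $(X,g_0)$ form a connected space. Call such a sphere \emph{good} if all its great circles have matches. We show that the set of good spheres is nonempty, closed and open.

Any sphere that misses $D$ is good, and Proposition \ref{prop:diam} provides one. Indeed, if $X$ is not a sphere, the hyperplane at distance $\pi$ from a point of $D$ misses $D$ and contains a line. If $X=S^n$, the cone over $D$ in $\mathbb R^{n+1}$ is closed, convex and pointed. So $D$ lies in an open hemisphere, whose boundary contains a great $2$-sphere since $n\ge3$.

A geodesic $c$ has a match if and only if $\phi^1_{t-s}(c'(s))=c'(t)$ whenever $c(s),c(t)\in U$. As $U$ is open, this condition passes to limits. So the set of good spheres is closed.

For openness, suppose that $\Sigma$ is good, that $\Sigma_j\to\Sigma$, and that $c_j\subset\Sigma_j$ is a great circle with no match. Each $c_j$ meets $D$. After passing to a subsequence and shifting parameters, $c_j$ converges to a great circle $c\subset\Sigma$ which meets $D$ and satisfies $c([\pi,2\pi])\subset U$. Carry out the construction in the proof of Lemma \ref{lem:match} for $c\subset\Sigma$, with $\eps$ in a compact interval of small positive numbers. Let $K$ be the union of the resulting curves $\beta_0$, a compact subset of $B=\bigcup_{p\in U}B_p$. For large $j$ the construction also applies to $c_j\subset\Sigma_j$, with the same angles and the same values of $\eps$, and the curves $\beta_0$ for $c_j$ converge uniformly to those for $c$. That proof used the injectivity radius only to obtain \eqref{eq:lift}. So we reach a contradiction once we verify \eqref{eq:lift} for $c_j$.

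Define $E_i\colon B\to U\times X$ by $E_i(w)=(p,\exp^i_pw)$ for $w\in B_p$. The map $E_0$ is injective, and $E_1$ is a local diffeomorphism by (C1). Since $\Sigma$ is good, $E_1=E_0$ on $K$. Thus $E_1$ is injective on $K$, and hence on an open neighborhood $N$ of $K$ in $B$. For large $j$, the curves $\beta_0$ for $c_j$ lie in the neighborhood $N\cap E_0^{-1}(E_1(N))$ of $K$, and we may put
\[
\beta_1=(E_1|_N)^{-1}\circ E_0\circ\beta_0 .
\]
The maps $E_0$ and $E_1$ agree at the endpoints of $\beta_0$, because the two meridians lie in $U$. So $\beta_1$ has the same endpoints as $\beta_0$, and \eqref{eq:lift} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
The proof of Corollary \ref{cor:volume} used only the existence of matches. So by Proposition \ref{prop:sweep}, every $g_1$-geodesic matches a $g_0$-geodesic. It therefore has period $2\pi$ and, by Proposition \ref{prop:diam}, contains an embedded arc longer than $\pi$. Hence its least period is $2\pi$. By (C2) the injectivity radius of $g_1$ is at least $\pi$, and Theorem \ref{thm:inj} applies.
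\end{proof}

\end{document}
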